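\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mut}{\operatorname{Mut}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Hyperbolic 3-manifolds of a given volume]{The number of hyperbolic 3-manifolds of a given volume, beyond Conway mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Millichap used Conway mutation to find $v^{v/8}$ hyperbolic knot complements with a common volume $v$, and proved the same bound for closed hyperbolic $3$-manifolds. Let $\omega=7.327\ldots$ be twice the volume of the regular ideal octahedron. We raise these bounds to $(v/7)^{v/\omega}$ for knots and to $(6v/5)^{v/\omega}$ for closed manifolds. We also determine how far Conway mutation can go: the largest mutation class of hyperbolic knots of volume at most $v$ has $\left((2+o(1))v/e\omega\right)^{v/\omega}$ members. Our families of knots are therefore exponentially larger than any family of mutants. The constructions reglue manifolds along thrice-punctured spheres. The upper bound combines the Bonahon--Siebenmann decomposition with Yoshida's theorem on manifolds with four cusps.
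\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Only finitely many orientable hyperbolic $3$-manifolds can have a given volume $v$, by a theorem of J\o rgensen and Thurston \cite{Th}. Let $N(v)$ be their number, and let $N_K(v)$ and $N_{Cl}(v)$ count the knot complements and the closed manifolds among them. Wielenberg \cite{Wi} showed that $N(v)$ is unbounded. Hodgson--Masai \cite{HM} and Chesebro--DeBlois \cite{CD} found exponentially large families of link complements of equal volume. Counting covers, an idea due to Lubotzky and Thurston, gives families of size $v^{cv}$ for some $c>0$; see \cite{BGLM, Ca}.

Millichap \cite{Mi1} proved that $N_K(v)$ and $N_{Cl}(v)$ are each at least $v^{v/8}$ along a sequence of volumes. Put
\[
\omega=2v_{\mathrm{oct}}=7.3277\ldots,
\]
where $v_{\mathrm{oct}}$ is the volume of the regular ideal octahedron. For odd $n\geq5$, Millichap's examples are $(n-1)!/2$ mutant pretzel knots of volume at most $n\omega$, and their Dehn fillings. By Stirling's formula this count gives more than the stated bound, namely $\left((1+o(1))v/e\omega\right)^{v/\omega}$, where $e\omega=19.918\ldots$. Later work \cite{Mi2} obtained families of the same size with further geometric properties. We know of no larger count in the literature for either class.

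In this paper we improve both counts by exponential factors, and we prove that the improvement for knots is out of reach of Conway mutation. Let $\Mut(v)$ be the largest number of distinct knots that can be obtained, by sequences of Conway mutations, from one hyperbolic knot of volume at most $v$.

\begin{thm}
\label{thm:main}
For every sufficiently large $V$, the interval $(V-8,V)$ contains volumes $v$ and $x$ such that
\[
N_K(v)\geq\left(\frac{v}{7}\right)^{v/\omega}
\quad\text{and}\quad
N_{Cl}(x)\geq\left(\frac{6x}{5}\right)^{x/\omega}.
\]
Moreover, $N_K(v)\geq(1.4)^{v/\omega}\Mut(v)$.
\end{thm}

We deduce Theorem \ref{thm:main} from the next three theorems. Each count should be compared with $(n-1)!/2$.

\begin{thm}
\label{thm:knots}
For each $n\geq2$ there are volumes $v<n\omega$, arbitrarily close to $n\omega$, with $N_K(v)\geq 3^{n-1}(n-1)!/2$.
\end{thm}

\begin{thm}
\label{thm:closed}
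For each $n\geq2$ there are volumes $x<n\omega$, arbitrarily close to $n\omega$, with $N_{Cl}(x)\geq 24^{n}(n-1)!/46$.
\end{thm}

\begin{thm}
\label{thm:mut}
For each $n\geq2$ we have $\Mut(n\omega)\geq2^{n-2}(n-1)!$. This is sharp up to a subexponential factor: there is $\delta>0$ such that
\[
\log\Mut(k\omega)=k\log(2k/e)+O(k^{1-\delta})
\]
as the real number $k$ tends to infinity.
\end{thm}

The leading exponent $1/\omega$ is implicit in \cite{Mi1}, and we do not increase it. Theorem \ref{thm:mut} shows that no family of mutant knots can do so. Millichap's question of whether $N(v)$ can grow faster than factorially remains open.

The paper is organized as follows. Sections \ref{sec:pants}, \ref{sec:mutation} and \ref{sec:surgery} collect what we need about thrice-punctured spheres, mutation and Dehn surgery. Section \ref{sec:blocks} constructs our building blocks and classifies the blocks of small volume. Theorems \ref{thm:knots}, \ref{thm:closed} and \ref{thm:mut} are proved in Sections \ref{sec:knots}, \ref{sec:closed} and \ref{sec:classes}. Section \ref{sec:final} contains the proof of Theorem \ref{thm:main} and some questions.

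\section{Pants and blocks}
\label{sec:pants}

All manifolds are orientable, and all hyperbolic manifolds are complete and have finite volume. We pass freely between a cusped manifold and its compact core. Knots are counted up to homeomorphism of $S^3$. By Gordon--Luecke \cite{GL1}, a homeomorphism between exteriors of nontrivial knots extends to $S^3$, so this is the same as counting complements. The letter $C$ denotes positive absolute constants.

\begin{defn}[Pants]
A \emph{pants} in a hyperbolic $3$-manifold is a properly embedded thrice-punctured sphere whose boundary curves are essential in the cusps.
\end{defn}

\begin{thm}[Adams \cite{Ad}]
\label{thm:adams}
A family of disjoint, pairwise non-parallel pants is isotopic to a totally geodesic family.
\end{thm}

We always take pants to be totally geodesic. All pants are isometric. Each bijection between the punctures of two oriented pants is induced by exactly one orientation-reversing isometry, so any gluing of hyperbolic manifolds along boundary pants is hyperbolic, and volumes add. In a pants, the signed distance between horocycles of lengths $x$ and $y$ about different punctures, and the distance from the first horocycle to itself, are
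\begin{equation}
\label{eq:dist}
\log(4/xy)\quad\text{and}\quad\log(16/x^2).
\end{equation}

\begin{thm}[Miyamoto \cite{Miy}]
\label{thm:miyamoto}
A hyperbolic $3$-manifold whose totally geodesic boundary consists of $d$ pants has volume at least $d\omega/4$.
\end{thm}

\begin{lem}
\label{lem:disjoint}
Two pants that have the same slope on every cusp they share are equal or disjoint. A hyperbolic $3$-manifold contains only finitely many pants.
\end{lem}

\begin{proof}
Distinct pants meet in simple, properly embedded geodesics. A pants has no simple closed geodesic, so any such geodesic runs out a cusp, and there the two slopes must differ. For the second claim, \eqref{eq:dist} shows that the boundary slopes of a pants have length at most $4$ on embedded cusp tori. So only finitely many sets of slopes occur. Pants with the same set of slopes are disjoint, and Theorem \ref{thm:miyamoto} bounds their number.
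\end{proof}

\begin{defn}[Block]
A \emph{block} $B$ consists of three disjoint arcs in $S^2\times I$, called \emph{strands}, such that each strand joins the two boundary spheres and the complement is hyperbolic with totally geodesic boundary. We write $\vol(B)$ for the volume of the complement, and we regard blocks up to orientation-preserving homeomorphism.
\end{defn}

Gluing the two boundary pants of $B$, so that each strand closes up, gives a hyperbolic manifold $\widehat B$ with three cusps.

The light bulb trick says that every arc joining the boundary spheres of $S^2\times I$ is isotopic to a product arc. Hence, if we delete a neighborhood of \emph{any} strand of a block, the other two strands form a tangle in $D^2\times I$. Conversely, a tangle in $D^2\times I$ can be placed in $S^2\times I$ with the additional arc $\{\infty\}\times I$.

\section{Mutations along Conway spheres and genus two surfaces}
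\label{sec:mutation}

We draw a two-string tangle in $D^2\times I$ with endpoints NW, SW on $D^2\times\{0\}$ and NE, SE on $D^2\times\{1\}$. Tangles are added from west to east, and $[a]$ is the integer tangle with $a$ half twists. By a \emph{rotation} of a tangle we mean a half turn about one of the three coordinate axes. The rotations and the identity form the kernel of the action of the mapping class group of the four-punctured sphere on slopes. Modulo this kernel, the stabilizer of the slope of $\partial D^2$ is infinite cyclic, generated by a half twist.

\begin{defn}[Mutation]
A \emph{Conway sphere} meets a knot transversely in four points, and is \emph{essential} if it is incompressible in the knot complement. \emph{Conway mutation} cuts along a Conway sphere and reglues by a rotation. \emph{Genus two mutation} cuts a $3$-manifold along a closed surface of genus two and reglues by the hyperelliptic involution.
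\end{defn}

\begin{thm}[Ruberman \cite{Ru}; see {\cite[Section 2]{DGST}}]
\label{thm:ruberman}
A Conway mutant of a hyperbolic knot is hyperbolic of the same volume, and it is the same knot if the sphere is not essential. If $M$ is a compact $3$-manifold whose boundary is a union of tori, then every genus two mutation of $M$ preserves the Gromov norm.
\end{thm}

\subsection{Rings}
Suppose that a knot $K$ is the cyclic closure of $T_1+\dots+T_n+[a]$. The \emph{axis} of this sum is the unknot that encircles the two strings between consecutive tangles. It bounds $n$ twice-punctured discs, the \emph{pages}, one in each gap between the $T_i$. The pages cut $S^3$ into $n$ balls, the \emph{sectors}.

\begin{defn}[Ring]
Let $\cS$ be a family of disjoint essential Conway spheres for $K$. A piece of $(S^3,K)$ cut along $\cS$ is a \emph{ring of length $n\geq3$} if it comes from such a sum as follows: each $T_i$ is either a rational tangle of denominator at least $2$, or is bounded by a sphere of $\cS$, and the piece is the complement of the tangles of the second kind.
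\end{defn}

Rings are the Montesinos pairs of \cite{BS2}. With cone angle $\pi$ along $K$, a ring is a Seifert fibered orbifold. Its base is a disc with no singular points in the interior, and the axis is a regular fiber.

\begin{thm}[Bonahon--Siebenmann \cite{BS1, BS2}; see {\cite[Section 2]{GL2}}]
\label{thm:BS}
Let $K$ be a hyperbolic knot that is not a two-bridge knot. There is a family $\cS$ of disjoint essential Conway spheres, unique up to isotopy, whose preimage in the double branched cover is the JSJ family of tori. The pieces covered by Seifert manifolds are rings. Every essential Conway sphere is isotopic to a member of $\cS$ or to the union of two pages of a ring of length at least $4$.
\end{thm}

A two-bridge knot has no essential Conway sphere, and we give it no spheres and no rings. We also use the general form of the theorem \cite{BS1}. In a compact irreducible $3$-orbifold, an incompressible torus can be isotoped off the characteristic family, and can then be made vertical or horizontal if it lies in a fibered piece.

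\begin{lem}
\label{lem:choices}
Every knot obtained from a hyperbolic knot $K$ by Conway mutations can be obtained by making the following choices: a reordering of the $T_i$ in each ring of length at least $4$, and one of four regluings along each sphere of $\cS$.
\end{lem}

\begin{proof}
By Theorems \ref{thm:ruberman} and \ref{thm:BS}, a nontrivial mutation either reglues a sphere of $\cS$ or rotates a partial sum $T_i+\dots+T_j$ in a ring. The latter rotates each summand and possibly reverses their order, and rational tangles are unchanged by rotations. So one mutation has the stated form. In the double branched cover, it reglues a torus by a map isotopic to the identity. Hence $\cS$ still lifts to the JSJ family, and the argument can be repeated.
\end{proof}

\section{Dehn surgery}
\label{sec:surgery}

We write $M(s)$ for the Dehn filling of $M$ along a slope, or a tuple of slopes, $s$.

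\begin{thm}[J\o rgensen, Thurston; see \cite{Th} and {\cite[Chapter E]{BP}}]
\label{thm:JT}\
\begin{enumerate}
\item If $M$ is hyperbolic and the slopes $s$ are long enough, then $M(s)$ is hyperbolic and $\vol M(s)<\vol M$. As the slopes tend to infinity, $\vol M(s)\to\vol M$, the cores are geodesics whose lengths tend to $0$, and the lengths of all other primitive closed geodesics stay bounded away from $0$.
\item A sequence of distinct hyperbolic $3$-manifolds of bounded volume has a subsequence of the form $M(s_i)$, where $M$ is hyperbolic, the set of filled cusps is fixed and nonempty, and the slopes tend to infinity.
\end{enumerate}
\end{thm}

Part (1) also holds for orbifolds with pillowcase cusps, and there $s$ need not be primitive \cite{DM}. As in \cite{Mi1}, we will use it to tell fillings apart. Given finitely many cusped manifolds, an isometry between long enough fillings carries cores to cores. By Mostow--Prasad rigidity it yields an isometry of the cusped manifolds that respects the filling slopes.

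\begin{thm}[Futer--Kalfagianni--Purcell {\cite[Theorem 1.1]{FKP1}}]
\label{thm:FKP}
If the slopes $s$ have length at least $\ell>2\pi$ on disjoint embedded cusp tori of $M$, then $M(s)$ is hyperbolic and
\[
\vol M(s)\geq\left(1-(2\pi/\ell)^2\right)^{3/2}\vol M.
\]
\end{thm}

\section{Constructing hyperbolic blocks}
\label{sec:blocks}

Color the faces of a regular ideal octahedron $O$ black and white, so that adjacent faces have different colors. Let $D=O\cup O'$ be its double along the white faces. Then $D$ has volume $\omega$, four boundary pants and six annular cusps. It is the complement of a planar tetrahedral graph in $S^3$, with balls about the vertices removed. This piece is familiar from \cite{CFMP, CT} and from the appendix to \cite{La}.

Take the tangle with $m$ vertical half twists, place it in $S^2\times I$, and add the arc $r=\{\infty\}\times I$. Call the result $B_m$. For odd $m$ both strings of the tangle join the two boundary spheres, and we call them $p$ and $q$. In $B_0$ each string returns to the sphere where it started, and we call these strings \emph{caps}.

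Let $c$ be the crossing circle around the twists, and let $Z_m$ be the complement of $c$ and the three arcs. Cutting $Z_0$ or $Z_1$ along the twice-punctured disc bounded by $c$ gives $D$. Indeed, the four vertices of the tetrahedral graph are the two boundary spheres and the two sides of the disc. Hence $Z_0$ and $Z_1$ are hyperbolic with totally geodesic boundary and have volume $\omega$. Closing up $Z_1$ gives a manifold $\widehat Z_1$ with four cusps $c,r,p,q$.

\begin{lem}
\label{lem:twist}
Let $m$ be odd with $|m|$ large.
\begin{enumerate}
\item $B_m$ is a block, and $0<\omega-\vol(B_m)\leq C/m^2$.
\item Cone off the boundary spheres to get a theta-curve in $S^3$. Then $p\cup q$ is the $(2,m)$ torus knot, while $p\cup r$ and $q\cup r$ are unknots.
\item Let $T$ be the tangle obtained by deleting any one strand. Then $T$ is invariant under one of the three rotations, and its double branched cover is atoroidal.
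\end{enumerate}
\end{lem}

\begin{proof}
The manifold $\widehat B_m$ is the filling of $\widehat Z_1$ along a slope on $c$ whose length grows linearly in $|m|$. So (1) follows from Theorems \ref{thm:adams}, \ref{thm:JT} and \ref{thm:FKP}. Part (2) is read from the diagram.

The half turn about the axis perpendicular to the diagram exchanges the ends of $B_m$ and preserves each strand. On the boundary of $T$ it induces a nontrivial mapping class of finite order that fixes the slope of $\partial D^2$. Such a class is a rotation.

If the deleted strand is $r$, the double cover of $T$ is a solid torus. Suppose it is $p$; the case of $q$ is the same. The cover is the exterior of the preimage $\tilde p$ of $p$ in the double cover of $S^3$ branched along the unknot $q\cup r$. A sphere around the twists has a trivial tangle on one side and a planar H-shaped tree on the other. Each side meets $q\cup r$ in an unknotted arc, and so lifts to a ball. In the first ball $\tilde p$ consists of two trivial arcs. The same holds in the second, because the two triangles between adjacent legs of the H lift to disjoint bridge discs. Thus $\tilde p$ has bridge number at most two, and its exterior is atoroidal \cite{Sc}.
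\end{proof}

The remaining results of this section are used only for the upper bound in Theorem \ref{thm:mut}.

\begin{thm}[Yoshida \cite{Yo}]
\label{thm:yoshida}
A hyperbolic $3$-manifold with four cusps has volume at least $\omega$. Equality holds only for the complement of the chain link $8^4_2$.
\end{thm}

\begin{lem}
\label{lem:Z}
If $Q\subset\widehat Z_1$ is a pants with punctures on three different cusps, then $\widehat Z_1$ cut along $Q$ is isometric to $Z_1$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:yoshida}, $\widehat Z_1$ is the complement of a closed chain of four circles. This chain has a symmetry that permutes its components cyclically, so we may assume that $Q$ misses $c$.

The octahedron $O$ has poles $c,r$, and its equatorial vertices are $p,q,p,q$ in order. Let $\sigma$ be a quarter turn about the polar axis. In $\widehat Z_1$, the white faces of $O$ are glued to $O'$ by the identity and the black faces by $\sigma^2$. Applying $\sigma$ to $O$ and $\sigma^3$ to $O'$ gives an isometry that fixes the cusps $c,r$ and exchanges the colors.

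Choose the cusp tori that meet the octahedra in unit squares. From the gluing, the lattices of $p$ and $q$ are $2\mathbb Z[i]$ and that of $r$ is $(1+i)\mathbb Z[i]$. The cusps lift to the Ford horoballs over $\mathbb Z[i]$. Two of these are either tangent or at distance at least $\log2$, and three mutually tangent ones span a face of an octahedron.

The boundary curves of $Q$ have lengths at least $2$, $2$ and $\sqrt2$. By \eqref{eq:dist}, the horoballs at the vertices of each of the two ideal triangles of $Q$ are at distance at most $\log\sqrt2$, so they are mutually tangent. Thus $Q$ is a union of two faces at $r$. They have the same color, since $Q$ is totally geodesic. The two black faces at $r$ form the pants along which $Z_1$ was closed up, and the isometry above carries the two white ones to them.
\end{proof}

\begin{prop}
\label{prop:small}
There is $\epsilon_0>0$ such that all but finitely many blocks of volume at most $\omega+\epsilon_0$ have the form $B_m$.
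\end{prop}

\begin{proof}
Otherwise there are distinct blocks $B^{(i)}$, none of the form $B_m$, with $\vol(B^{(i)})\leq\omega+1/i$. Close them up along pants $P_i$. By Lemma \ref{lem:disjoint} we obtain infinitely many different manifolds. By Theorem \ref{thm:JT} we may assume that these are longer and longer fillings of one manifold $M$, which has at least four cusps and volume at most $\omega$. Filling lowers volume, so Theorem \ref{thm:yoshida} shows that $M$ has exactly four cusps and that $M=\widehat Z_1$.

Let $\gamma_i$ be the core geodesic. Outside a compact core of uniformly bounded diameter, $P_i$ lies in the Margulis cusps, which miss $\gamma_i$. The radius of the Margulis tube about $\gamma_i$ tends to infinity. If the compact core of $P_i$ met $\gamma_i$ for large $i$, it would lie in this tube, although its fundamental group is nonabelian. So $P_i$ misses $\gamma_i$ and gives a pants in $M$.

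By Lemma \ref{lem:Z}, either $B^{(i)}$ or its mirror image is obtained from $B_1$ by surgery on $c$. This curve is an unknot in $S^2\times I$, and the surgery returns $S^2\times I$, so its coefficient is $1/j$ for some $j$. Hence $B^{(i)}$ has the form $B_m$, a contradiction.
\end{proof}

\section{Knot complements with a common volume}
\label{sec:knots}

We stack blocks so that all three strands belong to a single surgery curve. This allows the strands of each block to be permuted without changing the volume.

\begin{named}{Theorem \ref{thm:knots}}
For each $n\geq2$ there are volumes $v<n\omega$, arbitrarily close to $n\omega$, with $N_K(v)\geq 3^{n-1}(n-1)!/2$.
\end{named}

\begin{proof}
\emph{Construction.} By Lemma \ref{lem:twist}, we can choose blocks $B_{m_1},\dots,B_{m_{n-1}}$ whose volumes are distinct, lie in $(\omega/2,\omega)$, and are as close to $\omega$ as we like. A \emph{stack} is obtained by gluing these blocks end to end, from left to right, in any order and with any matching of strands, and numbering the three long strands $1,2,3$. The \emph{word} of a stack records the order of the blocks and, for each block, the number of the long strand that contains $r$. There are $3^{n-1}(n-1)!$ words.

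Join the two ends of a stack with a copy of $Z_0$, so that the caps connect strands $2,3$ at the left end and strands $1,2$ at the right end. The arc $r$ of $Z_0$ then connects the right end of strand $3$ to the left end of strand $1$. All the arcs together form one knot $A\subset S^2\times S^1$. The complement $X$ of $A\cup c$ is hyperbolic, of volume $\omega+\sum\vol(B_{m_i})$.

The middle sphere of $Z_0$ meets $A$ once. By the light bulb trick, the exterior of $A$ is a solid torus in which the meridian $\mu$ of $A$ bounds a disc. So if a slope $s$ on $A$ meets $\mu$ once, then $X(s)$ is the complement of the knot $c$ in $S^3$. The core of the filling is an unknot with longitude $\mu$.

\emph{Equal volumes.} We claim that each of the following moves on a stack changes $X$ by a genus two mutation.
\begin{enumerate}
\item[(a)] Turn a pair of adjacent blocks end for end, as a unit, keeping the numbers of the strands.
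\item[(b)] Reglue one block with strands $2,3$ exchanged at both of its ends.
\item[(c)] Reglue one block with strands $1,2$ exchanged at both of its ends.
\end{enumerate}
In each case the surface is the boundary of a compact piece of $X$, pushed slightly into that piece.

For (a), take the exterior of the strands in the two blocks. Its boundary consists of two pants and three annuli. The hyperelliptic involution exchanges the pants and preserves each annulus, as required.

For (b), let $E$ be the exterior of the strands in the block. To the left of the block, strands $2,3$ and their cap form an arc of $A$. Let $W$ be a collar in $X$ of the boundary annulus that runs along this arc, and put $U=E\cup W$. Then $\partial U$ consists of the annulus of $\partial E$ along strand $1$ and two once-punctured tori. One of these is the left pants of $E$, tubed along the outer wall of $W$. The other is the right pants of $E$, tubed along the boundary torus of $A$. The hyperelliptic involution preserves each once-punctured torus. It exchanges punctures $2,3$ of each pants and turns each tube end for end. The map of the outer wall extends over the collar $W$ as a product. So the effect of the mutation is to reglue $E$ as in (b). For (c), use the cap at the right end.

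These moves realize every word. For each word $w$, fix a sequence of moves from one initial stack to a stack with word $w$, and let $X_w$ be the resulting manifold. The mutation surfaces are closed, so the boundary tori of $A$ in all the $X_w$ are identified, and the identifications preserve $\mu$. Choose a very long slope $s$ that meets $\mu$ once. The knot complements $X_w(s)$ are hyperbolic and are related by genus two mutations. By Theorem \ref{thm:ruberman} they have the same Gromov norm, and hence the same volume $v$. By Theorem \ref{thm:JT}, $v$ is less than $n\omega$ and as close to it as we like.

\emph{Distinct knots.} Suppose that $X_w(s)$ and $X_{w'}(s)$ are isometric. The isometry carries core to core and extends to $S^3$, so it preserves the longitude $\mu$ of the core. We obtain an isometry $f\colon X_w\to X_{w'}$ that preserves the cusp $A$ and the slope $\mu$.

Cut both manifolds along all pants whose three punctures lie on $A$ with slope $\mu$. These are disjoint by Lemma \ref{lem:disjoint}, and they include the pants used in the gluing. No further one lies in a block $B_{m_i}$, since Theorem \ref{thm:miyamoto} would then give $\vol(B_{m_i})\geq\omega$. The same theorem shows that every piece of $Z_0$ has volume $\omega/2$ or $\omega$; note that each piece has an even number of boundary pants, because the annular cusps pair up the punctures. So the $B_{m_i}$ are exactly the pieces with volume in $(\omega/2,\omega)$. Their volumes are distinct, so $f$ carries each $B_{m_i}$ to $B_{m_i}$. By Lemma \ref{lem:twist}(2), it carries $r$ to $r$ in each block.

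Thus $f$ maps stack to stack and caps to caps. Strand $2$ is capped at both ends, strand $1$ only on the right, and strand $3$ only on the left. Hence either $w'=w$, or $w'$ is the reverse of $w$ with $1$ and $3$ exchanged. Each knot therefore arises from at most two words.
\end{proof}

\section{Closed hyperbolic $3$-manifolds with a common volume}
\label{sec:closed}

For closed manifolds we may glue copies of $D$ along any four-valent graph. This gives the manifolds studied in \cite{CFMP, CT}. Following the covering idea of Lubotzky and Thurston, we fill all of them so that they cover a single orbifold.

\begin{named}{Theorem \ref{thm:closed}}
For each $n\geq2$ there are volumes $x<n\omega$, arbitrarily close to $n\omega$, with $N_{Cl}(x)\geq 24^{n}(n-1)!/46$.
\end{named}

\begin{proof}
\emph{Construction.} Take $n$ numbered, oriented copies of $D$. Pair up the $4n$ boundary pants, and glue each pair by one of the six orientation-reversing isometries. There are $(4n-1)!!\,6^{2n}$ such gluings. Since $\binom{2a}{2b}\geq\binom ab^2$, the proportion that are disconnected is at most
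\[
\sum_{1\leq j\leq n/2}\binom nj\binom{2n}{2j}\binom{4n}{4j}^{-1}
\leq\sum_{1\leq j\leq n/2}\binom nj^{-1}\leq\frac12 .
\]
Each connected gluing gives a hyperbolic manifold $M$ of volume $n\omega$.

\emph{Equal volumes.} Reflections in the faces of $O$ generate a tessellation of $\mathbb H^3$ with colored faces. Let $\cO$ be the quotient of $\mathbb H^3$ by the symmetries of this tessellation that preserve orientation and color. It has volume $v_{\mathrm{oct}}/12$, so every $M$ covers it with degree $24n$. It has one cusp. The cross-section is the quotient of the unit square grid, with black horizontal lines and white vertical lines, by the translations $\mathbb Z^2$ and the half turns.

An annular cusp of $D$ has circumference $2$ and width $1$. So a cusp of $M$ made from $l\leq6n$ annuli has lattice generated by $(2,0)$ and $(t,l)$, where $t\in\{0,1\}$. Let $h$ be a large multiple of $4(6n)!$, and put $s=(2,h)$. Then $g=h/(2l)$ is an even integer, and
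\[
s=(1-tg)(2,0)+2g\,(t,l).
\]
The two coefficients are coprime. Hence $s$ is primitive in every cusp lattice of every $M$. Filling all cusps along $s$ gives a closed manifold $M(s)$ that covers the hyperbolic orbifold $\cO(s)$ with degree $24n$. All the $M(s)$ therefore have the same volume $x<n\omega$, and $x\to n\omega$ as $h\to\infty$.

\emph{Distinct manifolds.} For large $h$, an isometry $M(s)\to M'(s)$ gives an isometry $M\to M'$ that respects the filling slopes. On each cusp, the squared length of the slope divided by the area is $|s|^2/(2l)$. So the isometry preserves $l$, and hence the cusp tori tiled by unit squares. The edges of the octahedra are the geodesics that join tangent horoballs, so it also preserves the tessellations.

A gluing can be recovered from the tessellated manifold by choosing an orientation, one of at most two colorings, a numbering of the $n$ pieces, and one of $24$ orientation-preserving identifications of each piece with $D$. Using $\binom{2j}{j}\geq4^j/(2\sqrt j)$, we conclude that
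\[
N_{Cl}(x)\geq\frac{(4n-1)!!\,6^{2n}}{8\cdot24^n\,n!}
=\frac{n!}{8}\left(\frac38\right)^n\binom{4n}{2n}\binom{2n}{n}
\geq\frac{24^n(n-1)!}{32\sqrt2},
\]
and $32\sqrt2<46$.
\end{proof}

\section{The largest mutation classes}
\label{sec:classes}

To bound the size of a mutation class, we drill out the axes of the long rings and cut along their pages. Drilling an axis in order to estimate the volume of a Conway sum is an idea used by Futer--Kalfagianni--Purcell \cite{FKP2}.

\begin{lem}
\label{lem:drill}
Let $K$ be a hyperbolic knot, and choose some of its rings, each of length at least $L>16\pi$. Then the complement $X$ of $K$ and the chosen axes is hyperbolic, the pages of the chosen rings are pairwise non-parallel pants in $X$, and
\[
\vol(X)\leq\left(1-(16\pi/L)^2\right)^{-3/2}\vol(S^3\setminus K).
\]
\end{lem}

\begin{proof}
Let $\cO$ be the exterior of the chosen axes, with cone angle $\pi$ along $K$. We have only removed regular fibers from fibered pieces, so $\cO$ is irreducible and $\cS$ is still its characteristic family. In particular $X$ is irreducible. It is not Seifert fibered, because it has a hyperbolic filling.

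Let $F$ be an incompressible torus in $X$. Suppose first that $F$ is incompressible in $\cO$, and isotope it off $\cS$. It cannot lie in an undrilled piece, since it would then be essential in $S^3\setminus K$. So it is a vertical torus in a drilled ring. It lies over a simple closed curve in a punctured disc, and hence is parallel to the cusp of the axis.

Suppose next that $F$ compresses in $\cO$, necessarily along a disc that meets $K$ once. The compression gives a sphere meeting $K$ twice, which bounds a ball containing an unknotted arc and no axis. If this ball contained the compressing disc, then $F$ would lie in a solid torus in $X$, which is impossible. So $F$ bounds a tubular neighborhood of $K$. By Thurston's hyperbolization theorem, $X$ is hyperbolic.

Two parallel pages would cut off an integer tangle. This cannot happen, because the double cover of each sector contains a singular fiber or an incompressible torus. So the pages can be made totally geodesic simultaneously.

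For the volume we use Shimizu's lemma in the following form. If two parabolics in a discrete group translate by $x$ and $y$ on horospheres with different centers at signed distance $d$, then $xye^d\geq1$. On each axis, choose the cusp torus on which the page curves have length $1$. By the lemma, these tori are embedded and disjoint. Let $b$ be the width of the annulus between two consecutive page curves. Cut $X$ along the pages, and double the piece that contains this annulus. The double has a parabolic that translates by $2b$. By \eqref{eq:dist}, a conjugate parabolic acts on a horosphere at distance $\log16$. Hence $16(2b)^2\geq1$, that is, $b\geq1/8$. The meridian of an axis crosses at least $L$ such annuli, so its length is at least $L/8$. Now apply Theorem \ref{thm:FKP}.
\end{proof}

A \emph{region} is a component of $X$ cut along the pages of the chosen rings. If no ring is chosen, $X$ is the only region. Each sphere of $\cS$, and each undrilled ring, lies in a single region.

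\begin{lem}
\label{lem:haken}
There is an absolute constant $C_1$ with the following property. If a region $R$ contains $s$ spheres of $\cS$ and undrilled rings of lengths $n_1,n_2,\ldots\geq4$, then $s+\sum n_i\leq C_1\vol(R)$.
\end{lem}

\begin{proof}
A ring of length $n_i$ contains $n_i-3$ disjoint essential Conway spheres, which surround $T_1+\dots+T_j$ for $2\leq j\leq n_i-2$. Together with the $s$ spheres of $\cS$, these form a family $F$ of at least $(s+\sum n_i)/4$ surfaces in $R$. They are incompressible and pairwise non-parallel in $S^3\setminus K$.

Let $M$ be the double of $R$ along its pages, or $R$ itself if there are none. The family $F$ is incompressible in $M$, since $M$ retracts to $R$. A product region between two four-punctured spheres cannot contain a pants, so it would lie in $R$. Thus the components of $F$ are still non-parallel in $M$.

By J\o rgensen and Thurston, $M$ contains a geodesic link whose exterior $M'$ is hyperbolic and can be triangulated with at most $C\vol(M)$ tetrahedra; see \cite{KR}. Isotope $F$ to meet this link minimally. Since $M$ is irreducible, $F\cap M'$ is incompressible. It has no annular components and $\partial M'$ consists of tori, so it is also $\partial$-incompressible. A product region between two of its components would extend across the filling tori to a product region in $M$. So Kneser--Haken finiteness \cite[Chapter III]{Ja} bounds the number of components by a constant times the number of tetrahedra.
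\end{proof}

\begin{named}{Theorem \ref{thm:mut}}
For each $n\geq2$ we have $\Mut(n\omega)\geq2^{n-2}(n-1)!$. This is sharp up to a subexponential factor: there is $\delta>0$ such that
\[
\log\Mut(k\omega)=k\log(2k/e)+O(k^{1-\delta})
\]
as the real number $k$ tends to infinity.
\end{named}

\begin{proof}[Proof of the lower bound]
Choose distinct large odd numbers $m_1,\dots,m_n$. Deleting the strand $r$ from the blocks $B_{m_i}$ would give the tangles used in \cite{Mi1}. We delete $p$ instead, and draw the resulting tangle $T_i$ with $q$ joining NW to NE and $r$ joining SW to SE. By Lemma \ref{lem:twist}(2), the upper string is knotted in the ball as the $(2,m_i)$ torus knot, and the lower string is unknotted.

For odd $a$, the closure of $T_1+\dots+T_n+[a]$ is a knot. Rotating one tangle about the horizontal axis moves its knotted string between the upper and lower rows. Rotating two adjacent tangles about the vertical axis exchanges them. So mutation realizes all $2^nn!$ choices of an order and of rows. Fix one arrangement for each choice. The complement of the knot and its axis is glued from the blocks $B_{m_i}$. It is hyperbolic, has volume less than $n\omega$, and does not depend on $a$. For large $a$, the knot complements are long fillings of these finitely many manifolds.

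An isometry between two of the knot complements therefore preserves the axis. It extends to $S^3$, so it preserves the meridian of the knot and the longitude of the axis. The pages are the only pants with these slopes. Indeed, any other would lie in a block by Lemma \ref{lem:disjoint}, and Theorem \ref{thm:miyamoto} would give that block volume at least $\omega$. So the decomposition into sectors is preserved. The cyclic sequence of the knot types of the $2n$ strings, read along the knot, is thus an invariant up to reversal. At most $4n$ choices give the same invariant, and we obtain at least $2^nn!/(4n)$ knots. Taking $n=\lfloor k\rfloor$ gives
\[
\log\Mut(k\omega)\geq k\log(2k/e)-O(\log k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $K$ be a hyperbolic knot of volume at most $k\omega$, with $k$ large. With $\epsilon_0$ and $C_1$ as in Proposition \ref{prop:small} and Lemma \ref{lem:haken}, put
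\[
\eta=\frac{\epsilon_0}{\omega+\epsilon_0},\qquad
\theta=\min\left\{\frac14,\ \frac{\eta}{2C_1\omega}\right\}.
\]

\emph{Step 1: drilling.} Call a ring \emph{long} if its length is at least $k^\theta$. Apply Lemma \ref{lem:drill} to all long rings. Then $\vol(X)\leq\kappa\omega$, where $\kappa=k+Ck^{1-2\theta}$. Put $\Lambda=2\kappa/e$. Suppose there are $t$ long rings, with $N$ sectors in total. Theorem \ref{thm:miyamoto} gives $N\leq2\kappa$, and so $t\leq2\kappa k^{-\theta}$.

For a region $R$, let $\nu(R)$ be the number of ways to make the choices of Lemma \ref{lem:choices} for the spheres and undrilled rings in $R$. By Lemma \ref{lem:haken} and the choice of $\theta$,
\begin{equation}
\label{eq:nu}
\nu(R)\leq4^s\prod n_i!\leq(4k^\theta)^{C_1\vol(R)}\leq\Lambda^{\eta\vol(R)/\omega}.
\end{equation}

\emph{Step 2: sorting the sectors.} Call a sector of a long ring \emph{ordinary} if it contains no other long ring and both of its strings run from one page to the other. An ordinary sector is a region, and it is the complement of a block whose third strand comes from the axis. Call all other sectors of long rings, and all other regions, \emph{special}.

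There are at most $3t$ special sectors. To see this, consider the tree dual to $\cS$ and the subtree spanned by the long rings. Every leaf of this subtree is a long ring, so the degrees of the long rings in it add up to at most $2t$. This bounds the number of sectors that contain another long ring. Also, each ring has at most one sector whose strings turn back, since two such sectors would disconnect $K$.

Give two ordinary sectors of volume at most $\omega+\epsilon_0$ the same \emph{type} if their blocks are homeomorphic, preserving orientation and the third strand. Give every other ordinary sector a type of its own. Tangles of the same type differ by a rotation and the addition of an integer tangle. Flypes move these integer tangles into the term $[a]$ of each ring, and only rotate the tangles that they pass. So we may assume that tangles of the same type are equal up to rotation. By the uniqueness of the decomposition, the choices of Lemma \ref{lem:choices} inside them then produce the same set of tangles.

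For a type $\tau$, let $\nu_\tau$ be the size of this set, let $N_\tau$ be the number of sectors of that type, and let $w_\tau\omega$ be the volume of each. Put $N_0=\sum N_\tau$.

\emph{Step 3: counting.} A mutant of $K$ is determined by the positions of the special sectors, the types in the remaining positions, the tangle in each of these positions, and the choices in the special regions. So the number $\mathcal N$ of mutants satisfies
\begin{equation}
\label{eq:count}
\mathcal N\leq(2\kappa)^{3t}\,N_0!\,\prod_\tau\frac{\nu_\tau^{N_\tau}}{N_\tau!}\prod_{R\text{ special}}\nu(R).
\end{equation}
Write $y_+=\max\{y,0\}$. Since $N_0\leq2\kappa$ and $\sum N_\tau w_\tau\leq\kappa$,
\[
N_0\log(N_0/\kappa)\leq2(N_0-\kappa)_+\leq2\sum_\tau N_\tau(1-w_\tau)_+ .
\]
By Stirling's formula it follows that
\[
2^{N_0}N_0!\leq C\kappa\,\Lambda^{N_0}\prod_\tau e^{2N_\tau(1-w_\tau)_+}.
\]
The special regions have total volume at most $(\kappa-\sum N_\tau w_\tau)\omega$. By \eqref{eq:nu}, the last product in \eqref{eq:count} is therefore at most $\Lambda^{\kappa-\sum N_\tau w_\tau}$. Combining these bounds gives
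\begin{equation}
\label{eq:final}
\mathcal N\leq C\kappa\,(2\kappa)^{3t}\Lambda^\kappa\prod_\tau\frac{x_\tau^{N_\tau}}{N_\tau!},
\qquad
x_\tau=\frac{\nu_\tau}{2}\,\Lambda^{1-w_\tau}e^{2(1-w_\tau)_+}.
\end{equation}

\emph{Step 4: estimating the product.} There are three kinds of types.

First, suppose that the volume exceeds $\omega+\epsilon_0$. Then $(1-\eta)w_\tau>1$, and \eqref{eq:nu} gives $x_\tau\leq\Lambda^{1-(1-\eta)w_\tau}\leq1$. These types contribute at most $1$.

Second, suppose that the block is $B_m$ with $|m|>k^{1/4}$. By Lemma \ref{lem:twist}(3), the double cover of the tangle is atoroidal. So the tangle contains no ring of length at least $4$, and no sphere of $\cS$ except possibly its boundary. It can only be rotated, and it is invariant under one rotation, so $\nu_\tau\leq2$. Lemma \ref{lem:twist}(1) now gives $\log x_\tau\leq Ck^{-1/2}\log k$. Since $N_0\leq2\kappa$, these types contribute at most $\exp(Ck^{1/2}\log k)$.

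Third, Proposition \ref{prop:small} shows that at most $Ck^{1/4}$ types remain. For these, $\nu_\tau\leq C$ by Lemma \ref{lem:haken} and $w_\tau\geq1/2$ by Theorem \ref{thm:miyamoto}. Hence $x_\tau\leq Ck^{1/2}$. Since $x^j/j!\leq e^x$, they contribute at most $\exp(Ck^{3/4})$.

Substituting into \eqref{eq:final}, we find that
\[
\log\mathcal N\leq\kappa\log\Lambda+O(k^{1-\theta}\log k)=k\log(2k/e)+O(k^{1-\theta}\log k).
\]
The theorem follows with $\delta=\theta/2$.
\end{proof}

\section{Conclusions and open questions}
\label{sec:final}

It remains to express the counts in terms of volume.

\begin{named}{Theorem \ref{thm:main}}
For every sufficiently large $V$, the interval $(V-8,V)$ contains volumes $v$ and $x$ such that
\[
N_K(v)\geq\left(\frac{v}{7}\right)^{v/\omega}
\quad\text{and}\quad
N_{Cl}(x)\geq\left(\frac{6x}{5}\right)^{x/\omega}.
\]
Moreover, $N_K(v)\geq(1.4)^{v/\omega}\Mut(v)$.
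\end{named}

\begin{proof}
Let $n=\lfloor V/\omega\rfloor$. Since $\omega<8$, Theorems \ref{thm:knots} and \ref{thm:closed} provide $v,x\in(V-8,n\omega)$. Using $n!\geq(n/e)^n$, we get
\[
N_K(v)\geq\frac1{6n}\left(\frac{3v}{e\omega}\right)^{v/\omega},
\qquad
N_{Cl}(x)\geq\frac1{46n}\left(\frac{24x}{e\omega}\right)^{x/\omega}.
\]
As $e\omega<20$, we have $3/(e\omega)>1/7$ and $24/(e\omega)>6/5$. This proves the first two inequalities for large $V$. Theorem \ref{thm:mut} gives $\Mut(v)=\left((2+o(1))v/e\omega\right)^{v/\omega}$, and the last inequality follows because $3/2>1.4$.
\end{proof}

The growth rate of $N(v)$ itself is still unknown. Millichap's knots, the knots of Theorem \ref{thm:knots}, the largest mutation classes and the closed manifolds of Theorem \ref{thm:closed} all have the same leading exponent. This suggests a sharper form of the question in \cite{Mi1}: is
\[
\limsup_{v\to\infty}\frac{\log N(v)}{v\log v}=\frac1\omega\,?
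\]
Theorem \ref{thm:mut} proves the corresponding equality for mutation classes of knots. For $N(v)$, we do not know that the left side is finite.

Two more limited questions seem approachable. Is the factor $3^n$ in Theorem \ref{thm:knots} optimal for knots related by genus two mutations, as $2^n$ is for Conway mutations? And does every connected hyperbolic manifold bounded by $d$ totally geodesic pants have volume at least $(d-2)\omega/2$? Trees of copies of $D$ attain this value, while Theorem \ref{thm:miyamoto} gives only $d\omega/4$. A smaller example would be the natural replacement for $D$ in an attempt to raise the exponent.

\end{document}
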